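\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\title{A Feit--Higman theorem for thick regular near polygons}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We show that the geometric girth of a thick regular near $2D$-gon is bounded by an absolute constant. More precisely, all but finitely many of these distance-regular graphs have geometric girth $4$, $6$, $8$ or $12$, which are the values that Feit and Higman found for generalized $2D$-gons. The valency and the diameter are both unrestricted.
\end{abstract}

\section{Introduction}

How long can the intersection numbers $c_i$ of a distance-regular graph stay equal to $1$? (Section 2 has the definitions.)

Koolen and Park \cite{kp} proved that $c_2\leq\frac2Dk$ for a distance-regular graph with valency $k$ and diameter $D\geq4$ that contains a quadrangle. They expected the same for all but finitely many graphs with $k\geq3$ and $D\geq4$. When $c_2=1$ the main obstacle is the head $h$, which is about half the geometric girth. Diameter bounds for this case usually contain $h$ as a factor; see \cite[Section 7]{dkt} and the recent paper \cite{chen}. By the Bannai--Ito conjecture, proved in \cite{bdkm}, $h$ is bounded in terms of $k\geq3$. Whether it is bounded by an absolute constant is an old open problem. We solve this problem for thick regular near $2D$-gons.

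The model is the case $D=h+1$. Then the graph is a generalized $2D$-gon, and Feit and Higman \cite{fh} showed that $h\in\{1,2,3,5\}$. At the other extreme, Hiraki \cite{hir} showed that there is a generalized $2(h+1)$-gon as a convex subgraph if $D>2h+2$. For $h=1$ such subgraphs are the quads of Shult and Yanushka \cite{sy}. Hiraki and Koolen \cite{hk2} treated the case of three lines on a point. In the range between the two extremes, about $h$ of the numbers $c_i$ can be free parameters, and there is no formula for the eigenvalues. Our main result covers this range.

\begin{thm}\label{main}
With finitely many exceptions, a thick regular near $2D$-gon with head $h$ contains a generalized $2(h+1)$-gon as a convex subgraph, and hence has $h\in\{1,2,3,5\}$. In particular, the head of a thick regular near $2D$-gon is bounded by an absolute constant.
\end{thm}

\textbf{Remarks}: ($i$) The exceptions are finite in total, over all valencies and diameters. Each of the four values of $h$ occurs infinitely often among generalized polygons.

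($ii$) Exceptions to the first assertion do occur. The Hall--Janko near octagon has intersection array $\{10,8,8,2;1,1,4,5\}$, and there is no generalized hexagon of order $(2,3)$. We have not determined all exceptions.

($iii$) We do not settle the problem for general distance-regular graphs, or for bipartite ones.

\medskip
Theorem~\ref{main} follows from two results with quite different proofs. The first deals with long lines.

\begin{thm}\label{long}
There is an absolute constant $C$ with the following property. Let $\Gamma$ be a thick regular near $2D$-gon of order $(s,t)$ with $v$ vertices and head $h$. If $s\geq C(h+1)^9(\log v)^2$, then any two vertices at distance $h+1$ lie in a convex generalized $2(h+1)$-gon of order $(s,c_{h+1}-1)$.
\end{thm}

The second deals with short lines, and gives the uniformity in the diameter.

\begin{thm}\label{short}
If $h$ is sufficiently large, then no thick regular near $2D$-gon of order $(s,t)$ with head $h$ has $D\leq2h+2$ and $s\leq h^{12}$.
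\end{thm}

For Theorem~\ref{long} we use the entropy of a random walk, an idea going back to the theory of random walks on groups \cite{kv}. For Theorem~\ref{short} we first show, by an inequality of Delsarte type \cite{del}, that the $c_i$ must increase steadily after the head. It follows that many eigenvalues are values of an analytic function at integers. Algebraically conjugate eigenvalues have equal multiplicities, a fact that is also central in \cite{bdkm}, and so most of these eigenvalues have bounded degree. We rule this out with an auxiliary polynomial, in the manner of Bombieri and Pila \cite{bp} and Masser \cite{mas}.

Section 2 collects definitions and known facts, and Section 3 develops the spectral tools. Theorem~\ref{long} is proved in Section 4, and Theorems~\ref{short} and~\ref{main} in Section 5.

\section{Definitions and preliminaries}

Graphs are finite, simple and connected, and our general reference is \cite{bcn}. We write $d(x,y)$ for the distance and $\Gamma_i(x)$ for the set of vertices at distance $i$ from $x$. A subgraph is {\em convex} if it contains all geodesics between its vertices. A graph $\Gamma$ with diameter $D$ is {\em distance-regular} if the numbers $c_i$, $a_i$, $b_i$ of neighbors of $y\in\Gamma_i(x)$ in $\Gamma_{i-1}(x)$, $\Gamma_i(x)$, $\Gamma_{i+1}(x)$ depend only on $i$. We put $k=b_0$, $k_i=|\Gamma_i(x)|=\frac{b_0\cdots b_{i-1}}{c_1\cdots c_i}$ and $v=\sum k_i$. The {\em head} $h$ is the number of $i$ with $(c_i,a_i,b_i)=(c_1,a_1,b_1)$.

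The polynomials $u_i(\theta)$ are defined by $u_0=1$, $u_1=\theta/k$ and
\begin{equation}\label{rec}
c_iu_{i-1}+a_iu_i+b_iu_{i+1}=\theta u_i .
\end{equation}
The $D+1$ distinct eigenvalues of $\Gamma$ are those of the symmetric tridiagonal matrix $J$ with diagonal entries $a_i$ and off-diagonal entries $\sqrt{b_{i-1}c_i}$. They are algebraic integers in $[-k,k]$. If $\theta$ has multiplicity $m_\theta$, then its {\em weight} is
$$w_\theta=m_\theta/v=\Big(\sum_ik_iu_i(\theta)^2\Big)^{-1}.$$
Algebraic conjugates of $\theta$ are eigenvalues with the same weight. The projection $E_\theta$ onto the eigenspace has $(x,y)$-entry $w_\theta u_{d(x,y)}(\theta)$. The polynomials $\psi_i=\sqrt{k_i}\,u_i$ are orthonormal for the weights $w_\theta$.

A {\em regular near $2D$-gon of order $(s,t)$} is a distance-regular graph with diameter $D\geq2$ with the following properties. Each edge lies in a unique maximal clique, called a {\em line}. Each line has $s+1$ points, and each point is on $t+1$ lines. Each line has a unique point nearest to any given vertex. Then
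$$a_i=(s-1)c_i,\qquad b_i=s(t+1-c_i),\qquad c_D=t+1 .$$
It is {\em thick} if $s\geq2$. Its head is the largest $i$ with $c_i=1$, and its {\em geometric girth} is $2h+2$. It is a {\em generalized $2D$-gon} if $D=h+1$.

From now on $\Gamma$ is a thick regular near $2D$-gon of order $(s,t)$, and we put $N=h+1$ and $q=st$. The letters $C$ and $\gamma$ denote large and small positive absolute constants, which may change from line to line. We need the following results.

\begin{thm}\label{known}
$(i)$ {\rm(\cite{fh}, \cite[Theorem 6.5.1]{bcn})} A generalized $2N$-gon with $N\geq2$ and at least three points on each line has $N\in\{2,3,4,6\}$.

$(ii)$ {\rm(\cite{sy}, \cite{hir})} If $h=1$ or $D>2h+2$, then $\Gamma$ contains a convex generalized $2N$-gon of order $(s,c_N-1)$.

$(iii)$ {\rm(\cite{bdkm})} For each $k\geq3$, only finitely many distance-regular graphs have valency $k$.
\end{thm}

Let $S(x,y)$ be the set of the $c_{d(x,y)}$ lines through $x$ that contain a point nearer to $y$ than $x$ is. On every other line through $x$, all points except $x$ are farther from $y$.

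\begin{lem}\label{geo}
$(i)$ If $y\sim y'$ and $d(x,y')\geq d(x,y)$, then $S(x,y)\subseteq S(x,y')$.

$(ii)$ A line with two points within distance $N$ of $x$ has all its points within distance $N$ of $x$.

$(iii)$ A path of length at most $N$ in which consecutive edges lie on different lines is a geodesic.
\end{lem}

\begin{proof}
A line in $S(x,y)$ has a point other than $x$ within distance $d(x,y)$ of $y'$, which gives $(i)$. All points of a line but the nearest one have the same distance to $x$, which gives $(ii)$. Part $(iii)$ follows by induction from $c_1=\cdots=c_h=1$.
\end{proof}

The next lemma is a form of an inequality of Hiraki and Koolen \cite{hk1}.

\begin{lem}\label{hig}
If $h\geq2$ and $D\leq2h+2$, then $t\leq s^{16}$, and so $k\leq s^{18}$.
\end{lem}

\begin{proof}
The eigenvalue $\theta=-t-1$ has $u_i=(-1/s)^i$, so $m_\theta\leq s^{2D}$. Put $r=\lfloor h/2\rfloor$ and fix a vertex $x$. At least $t^r$ lines have distance $r-1$ from $x$. On each of them choose two points $p,p'\in\Gamma_r(x)$. By Lemma~\ref{geo}$(iii)$, a point chosen on another of these lines is equidistant from $p$ and $p'$. So the differences of the columns $p$ and $p'$ of $E_\theta$ are nonzero and mutually orthogonal. Hence $t^r\leq s^{4h+4}$.
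\end{proof}

\section{Some preliminary results}

\subsection{A tool to bound two sets at constant distance}

\begin{lem}\label{cross}
Let $K,K'$ be nonempty sets of vertices with $d(x,y)=i$ for all $x\in K$ and $y\in K'$. Then $|K||K'|\,w_\theta^2u_i(\theta)^2\leq1$ for every eigenvalue $\theta$.
\end{lem}

\begin{proof}
The characteristic vectors satisfy $\langle\chi_K,E_\theta\chi_{K'}\rangle=|K||K'|w_\theta u_i(\theta)$, and this has absolute value at most $\sqrt{|K||K'|}$.
\end{proof}

To apply this we need a lower bound for $u_i$. In the rest of this section we assume $s\geq10^4$, and we write
$$\theta=s-1+\sqrt q\,z,\qquad z=2\cos\phi,\qquad \xi=e^{\sqrt{-1}\,\phi}.$$
For real $c$ put $a(c)=(s-1)c$ and $b(c)=s(t+1-c)$. By concavity,
\begin{equation}\label{edge}
a(c)+2\sqrt{b(c)c}\geq s-1+2\sqrt q\qquad(1\leq c\leq t+1).
\end{equation}
Let $0\leq z\leq1.9$. The quadratic form $Q_c(x,y)=cx^2+(a(c)-\theta)xy+b(c)y^2$ is affine in $c$. Define $c_\pm=c_\pm(z)$ by
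$$\Phi(c):=4b(c)c-(\theta-a(c))^2=(s+1)^2(c-c_-)(c_+-c).$$
As $\Phi(0)\leq0$, $\Phi(1)=q(4-z^2)\geq q/3$ and $\Phi(t+1)<0$, we have
\begin{equation}\label{roots}
0\leq c_-<1<c_+<t+1,\qquad (s+1)^2(c_+-c_-)\geq q/3 .
\end{equation}
The forms $Q_{c_\pm}$ are positive semidefinite of rank one.

\begin{lem}\label{amp}
If $i\geq1$ and $c_{i+1}<c_+$, then $Q_{c_{i+1}}(u_i,u_{i+1})\geq(c_+-c_{i+1})/(k^3k_i)$.
\end{lem}

\begin{proof}
By (\ref{rec}), both $Q_{c_l}(u_l,u_{l+1})/c_l$ and $Q_{c_l}(u_{l-1},u_l)/b_l$ equal $u_l^2-u_{l-1}u_{l+1}$. For $c\leq c'<c_+$ the form $Q_{c'}$ is a convex combination of $Q_c$ and $Q_{c_+}$, so $Q_{c'}\geq\frac{c_+-c'}{c_+-c}Q_c$. Therefore
$$Q_{c_{i+1}}(u_i,u_{i+1})\geq\frac{c_+-c_{i+1}}{c_+-1}\,Q_1(u_0,u_1)\prod_{l=1}^i\frac{c_l}{b_l}.$$
The product is at least $1/k_i$, and $Q_1(u_0,u_1)=s(\theta+t+1)(k-\theta)/k^2\geq k^{-2}$.
\end{proof}

\subsection{Tools to locate the eigenvalues}

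Let $J_1$ be the principal submatrix of $J$ on the indices $h+1,\ldots,D$. Define $M(z)$ to be $b_hc_{h+1}/\sqrt q$ times the first diagonal entry of $(\theta I-J_1)^{-1}$. The poles of $M$ correspond to the eigenvalues of $J_1$. Its zeros and poles are real, simple and interlacing, and $M'<0$ on the real line.

Put $\tilde\psi_0=\sqrt{k/q}$, $\tilde\psi_l=\psi_l$ for $1\leq l\leq h$, and $\tilde\psi_{h+1}=\sqrt{b_hc_{h+1}/q}\,\psi_{h+1}$. Then $\tilde\psi_{l-1}+\tilde\psi_{l+1}=z\tilde\psi_l$ for $1\leq l\leq h$. So for $|z|<2$,
\begin{equation}\label{sine}
\tilde\psi_l=A\sin(l\phi+\beta),\qquad Ae^{\sqrt{-1}\,\beta}\sin\phi=\frac{(\sqrt q\,\xi-1)(\sqrt q\,\xi+s)}{\sqrt{kq}\,\xi}.
\end{equation}
The function $W=A^2/2$ is a constant multiple of $(\theta+t+1)(k-\theta)/(4-z^2)$. Hence, with derivatives taken in $z$,
\begin{equation}\label{mono}
1/4\leq W'/W\leq2\qquad(1/2\leq z\leq1).
\end{equation}
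Both $W'/W$ and $\beta$ are analytic and uniformly bounded on a fixed complex neighborhood of $[1/2,1]$.

Away from the poles of $M$, let $\delta=\arg(\xi-M)\in(0,\pi)$, and put
$$\nu(z)=\frac{h\phi+\beta+\delta}{\pi},\qquad \tau(z)=\frac{d(\beta+\delta)}{d\phi}.$$
Then
\begin{equation}\label{der}
\nu'(z)=-\frac{h+\tau(z)}{\pi\sqrt{4-z^2}},\qquad
\frac{d\delta}{d\phi}=\frac{2-zM-(4-z^2)M'}{2(M^2-zM+1)} .
\end{equation}
In particular $\tau$ is meromorphic near $[1/2,1]$.

\begin{lem}\label{phase}
Suppose that $z\in[1/2,1]$ is not a pole of $M$. Then $\theta$ is an eigenvalue of $\Gamma$ if and only if $\nu(z)$ is an integer. In that case $1/w_\theta=W(z)(h+\tau(z))$.
\end{lem}

\begin{proof}
The eigenvalue condition is $\tilde\psi_{h+1}=M\psi_h$. By (\ref{sine}) it says that $e^{\sqrt{-1}(h\phi+\beta)}(\xi-M)$ is real. At an eigenvalue we have $\sum_{l>h}\psi_l^2=-M'\psi_h^2$. With the Christoffel--Darboux formula this gives
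$$\frac1{w_\theta}=\psi_h^2\,\frac d{dz}\Big(\frac{\tilde\psi_{h+1}}{\psi_h}-M\Big)=\psi_h^2\,\frac d{dz}\Big(\sin\phi\,\big(\cot(h\phi+\beta)+\cot\delta\big)\Big).$$
As $h\phi+\beta\equiv-\delta\pmod\pi$, the right side equals $\frac12A^2(h+\tau)$.
\end{proof}

For $z_0\in[0.6,0.9]$ and small $r>0$, let $n(z_0,r)$ be one more than the number of poles of $M$ in $[z_0-4r,z_0+4r]$.

\begin{lem}\label{local}
Let $n=n(z_0,r)$.

$(i)$ There is a function $\Theta$ such that $\Theta$ and $\Theta\tau$ are analytic for $|z-z_0|\leq2r$, with $|\Theta|\leq C^n$ and $|\Theta\tau|\leq C^n/r$ there. On $[z_0-r,z_0+r]$, outside a set of measure at most $r/10$, we have $|\Theta|\geq C^{-n}$ and $|\tau|\leq Cn/r$.

$(ii)$ If $M$ has no zero or pole in $[z_0-4r,z_0+4r]$, then $\nu$ is analytic for $|z-z_0|\leq\gamma r$, with $|\nu|\leq Ch$ and $|\tau|\leq C/r$ there.
\end{lem}

\begin{proof}
Write $M=\kappa\Pi B_1/B_0$. Here $B_1$ and $B_0$ are the monic polynomials in $(z-z_0)/r$ that vanish at the zeros and at the poles of $M$ in $[z_0-4r,z_0+4r]$, the constant $\kappa$ is real, and $\Pi(z_0)=1$. The remaining zeros and poles $\eta$ alternate on each side of this interval. Pairing consecutive terms in $\Pi'/\Pi=\sum\pm(z-\eta)^{-1}$ gives $|\Pi'/\Pi|\leq C/r$ for $|z-z_0|\leq3r$.

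In case $(ii)$ we have $M=\kappa\Pi$, and $\Pi$ is close to $1$ for $|z-z_0|\leq\gamma r$. Thus $|M^2-zM+1|\geq\frac14(1+\kappa^2)$ there, and the claim follows from (\ref{der}).

For $(i)$, put $M_0=B_0/\sqrt{1+\kappa^2}$, $M_1=MM_0$ and $\Theta=M_1^2-zM_0M_1+M_0^2$. Then
$$2\Theta\,d\delta/d\phi=2M_0^2-zM_0M_1-(4-z^2)(M_1'M_0-M_1M_0'),$$
which gives the upper bounds. For real $z$ we have $\Theta\geq\gamma\min(B_0^2,B_1^2)$. P\'olya's lemma says that a monic polynomial of degree $e\geq1$ has modulus at most $\varepsilon^e$ only on a set of reals of measure at most $4\varepsilon$. This gives the lower bound for $\Theta$. Finally, $d\delta/d\phi\geq-C$ by (\ref{der}), and $0<\delta<\pi$ between the poles. So the integral of $|\tau|$ over $[z_0-r,z_0+r]$ is at most $Cn$, and Markov's inequality applies.
\end{proof}

\begin{lem}\label{trans}
For each $L$ there are $\alpha\geq1$ and $\gamma_L>0$ with the following property. Let $H$ be a complex polynomial in two variables, of degree at most $L$ in each, whose largest coefficient has modulus $1$. Then $\max_{z\in I}|H(\phi(z),z)|\geq\gamma_L|I|^\alpha$ for every closed interval $I\subseteq[1/2,1]$.
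\end{lem}

\begin{proof}
The function $\phi(z)=\arccos(z/2)$ is transcendental, so $f(z)=H(\phi(z),z)$ is not identically zero. The set of pairs $(H,z)$ is compact. Hence there is an $\alpha\geq1$ such that $\max_{j\leq\alpha}|f^{(j)}(z)|$ is bounded below uniformly in $H$ and $z$. On a short interval $I$, the Taylor polynomial of degree $\alpha$ has maximum modulus at least a constant times $|I|^\alpha$, while the remainder is $O(|I|^{\alpha+1})$. Longer intervals contain short ones.
\end{proof}

\section{Proof of Theorem~\ref{long}}

Put $c=c_N\geq2$ and $a=a_N=(s-1)c$. Let $\Omega$ be the set of ordered pairs of vertices at distance $N$. Call two pairs adjacent if they agree in one coordinate and are adjacent in the other. This graph has valency $2a$, and has two types of edges.

Fix $T\geq1$ and let $(x,y)\in\Omega$. Run the continuous-time simple random walk of rate $1$ on $\Gamma_N(x)$, starting at $y$, and stop it at a uniformly random time in $[0,T]$. Let $\lambda_{xy}$ be the resulting distribution. A jump from $p$ chooses a uniform line in $S(p,x)$, and then a uniform one of its $s-1$ points other than $p$ and the point nearest to $x$. We write $\|\cdot\|$ for total variation distance.

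\begin{lem}\label{walk}
Put $\varepsilon=C\big(T^2/s+N\sqrt{(\log v)/T}\big)$. Then $\|\lambda_{xy}-\lambda_{x'y'}\|\leq\varepsilon$ whenever $(x',y')$ is adjacent to $(x,y)$ or equal to $(y,x)$.
\end{lem}

\begin{proof}
First let $y'=y$ and $x'\sim x$. While the two walks are at the same vertex $p$, we have $S(p,x)=S(p,x')$ by Lemma~\ref{geo}$(i)$. So each jump can be coupled with failure probability at most $1/(s-1)$, and $\|\lambda_{xy}-\lambda_{x'y}\|\leq T/(s-1)$. It now suffices to treat $(x',y')=(y,x)$, as the remaining case follows by swapping twice.

Let $\mu_\sigma$ be the distribution at time $\sigma$ of the walk on $\Omega$ that starts at $(x,y)$ and in which each coordinate jumps at rate $1$. Let $\mu$ be the average of $\mu_\sigma$ over $[0,T]$.

Call the history of this walk {\em clean} if all positions taken by the first coordinate have distance $N$ from all positions taken by the second. Suppose it is clean, and the second coordinate is at $p$. By Lemma~\ref{geo}$(i)$, the set $S(p,x'')$ is the same for all positions $x''$ taken by the first coordinate. On a line of this set, each $x''$ has just one point that is not at distance $N$. The same holds with the coordinates interchanged. So the $j$-th jump destroys cleanliness with probability at most $j/(s-1)$. While the history is clean, each jump of the second coordinate can be coupled with the walk on $\Gamma_N(x)$ as above. The number of jumps up to time $T$ is Poisson with mean $2T$. Hence the marginals of $\mu$ are within $CT^2/s$ of $\lambda_{yx}$ and $\lambda_{xy}$. It remains to show that $\mu$ is nearly invariant under swapping the coordinates.

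The entropy $\mathcal H(\sigma)$ of $\mu_\sigma$ lies between $0$ and $2\log v$. With sums over the edges of $\Omega$, we have
\begin{align*}
\mathcal H'(\sigma)&=\frac1a\sum\big(\mu_\sigma(\omega)-\mu_\sigma(\omega')\big)\big(\log\mu_\sigma(\omega)-\log\mu_\sigma(\omega')\big)\\
&\geq\frac2a\sum\frac{(\mu_\sigma(\omega)-\mu_\sigma(\omega'))^2}{\mu_\sigma(\omega)+\mu_\sigma(\omega')}\geq\Big(\frac1a\sum|\mu_\sigma(\omega)-\mu_\sigma(\omega')|\Big)^2,
\end{align*}
where the last step is the Cauchy--Schwarz inequality. Averaging over $\sigma$ gives
\begin{equation}\label{ent}
\frac1a\sum|\mu(\omega)-\mu(\omega')|\leq\sqrt{2(\log v)/T}.
\end{equation}

A {\em circuit} is a closed walk $(p_l)_{l\in\mathbb Z/2N}$ in which consecutive lines $\ell_l=p_lp_{l+1}$ differ. By Lemma~\ref{geo}$(iii)$, all pairs $(p_l,p_{l+N})$ lie in $\Omega$. The $c$ geodesics joining a pair in $\Omega$ have different first lines and different last lines. So each pair equals $(p_0,p_N)$ for exactly $c(c-1)$ circuits. Choose a circuit uniformly, and then $p\in\ell_N\setminus\{p_N,p_{N+1}\}$ uniformly. Then
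$$(p_0,p_N),\quad(p_0,p),\quad(p_1,p),\quad(p_1,p_{N+1})$$
is a path in $\Omega$.

Each of its steps is uniform among the directed edges of its type. This is clear for the first and the third. Given $p_0$, $p_1$ and $p$, the circuit is determined by $\ell_N$. This line can be any member of $S(p,p_0)=S(p,p_1)$ except the one that leads to the point of $\ell_0$ nearest to $p$. So there are always $c-1$ possibilities, and the second step is uniform too.

Repeating the construction $N$ times around the circuit joins a uniform pair to its swap by $3N$ such steps. By (\ref{ent}), the measure $\mu$ is within $3N\sqrt{2(\log v)/T}$ of its swap.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{long}]
Take $T=C_1N^4\log v$ with $C_1$ a large constant, and put $R=6N+6$. If the constant in the theorem is large enough, then $(2R+2)\varepsilon\leq1/2$ and $T/(s-1)<1/2$. Fix a pair in $\Omega$. Let $X_r$ be the set of vertices that occur in pairs within distance $r$ of it in $\Omega$.

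We claim that $d(p,p')\leq N$ for all $p,p'\in X_R$. By Lemma~\ref{walk} there are $x,y$ with $\|\lambda_{py}-\lambda_{xp'}\|\leq1/2$. The first measure lives on the ball of radius $N$ around $p$. Suppose $p'$ lies outside this ball. By Lemma~\ref{geo}$(ii)$, each jump from outside enters the ball with probability at most $1/(s-1)$. So $\lambda_{xp'}$ gives the ball mass less than $1/2$, a contradiction.

Call a line {\em inner} if it lies in $X_R$. Let $p\in X_r$ with $r\leq R-3$, and let $y\in X_r$ be its partner in a pair that witnesses this. Every line in $S(p,y)$ lies in $X_{r+3}$. Indeed, its point nearest to $y$ is reached by the three steps above, and its other points by one step. On any other line through $p$, the points other than $p$ have distance $N+1$ from $y$, and so lie outside $X_R$. Thus $p$ is on exactly $c$ inner lines.

Put $\Delta=X_{3N+3}$, and let $p\in X_{R-3}$ and $p'\in\Delta$ be distinct. As $c\geq2$ and $c_h=1$, we can walk from $p'$ away from $p$ along inner lines to a vertex $p''\in X_R$ with $d(p,p'')=N$. By the claim, the $c$ inner lines through $p$ belong to $S(p,p'')$, and so they exhaust it. Hence all lines in $S(p,p')\subseteq S(p,p'')$ are inner.

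It follows that every geodesic between vertices of $\Delta$ uses only inner lines. Starting from a vertex of $X_0$, we get $\Delta=X_{3N}$. So the inner lines through vertices of $\Delta$ lie in $\Delta$, and $\Delta$ is convex. It has diameter $N$ and order $(s,c-1)$, and it inherits $c_1=\cdots=c_h=1$ and $c_N=c$. Therefore it is a generalized $2N$-gon.
\end{proof}

\section{Proofs of Theorem~\ref{short} and Theorem~\ref{main}}

Until Theorem~\ref{short} is proved, assume that $D\leq2h+2$, $s\leq h^{12}$ and $h$ is sufficiently large. By Lemma~\ref{hig} we have $k\leq s^{18}\leq h^{216}$. By Theorem~\ref{known}$(iii)$, we may assume that $k$, and hence $s$, exceeds any given constant.

Call an integer $c\geq2$ {\em active} if $c<c_+(z)$ for some $z\in[0,1.4]$. In that case $\Phi(2)>0$, that is, $8s(t-1)>(s-1-\sqrt q\,z)^2$. This forces $t>s/100$. Since $c_++c_-=(4k+2(s-1)\theta)/(s+1)^2$, every active $c$ satisfies
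\begin{equation}\label{act}
c\leq Ct/s\leq t/300 .
\end{equation}

\begin{lem}\label{plateau}
An active integer occurs at most four times among the $c_i$.
\end{lem}

\begin{proof}
Otherwise take the least $i$ such that $c_i=\cdots=c_{i+4}=c$ is active. Put $j=i-h-1$, so that $0\leq j\leq h$. By minimality, $c-c_l\geq(i-l)/4$ for $h<l<i$. We construct two sets that violate Lemma~\ref{cross}.

Fix $x,y$ at distance $i$, and let $(e_0,e_1,\ldots)=(0,1,2,1,0,1,2,1,\ldots)$. A {\em zigzag} from $x$ is a walk $x=x_0,x_1,\ldots$ with $d(x_l,y)=i+e_l$. Zigzags from $y$ are defined in the same way. Any two zigzags from $x$ and $y$ satisfy
\begin{equation}\label{add}
d(x_l,y_{l'})=i+e_l+e_{l'} .
\end{equation}
To see this, suppose it holds for some $l$ and all $l'$. Consider the set of neighbors of $x_l$ that are nearer to $y_{l'}$. For consecutive $l'$ these sets are nested, and they all have size $c$. So the set does not depend on $l'$. It determines which neighbors of $x_l$ are farther from $y_{l'}$, and (\ref{add}) follows for $l+1$.

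Let $r$ be the largest multiple of $4$ with $r\leq i$. Let $K$ be the set of endpoints of zigzags of length $r$ from $x$. We count the zigzags that are geodesics, so the step from $x_l$ must avoid the $c_l$ lines of $S(x_l,x)$.
\begin{itemize}
\item If $l\equiv0,1\pmod4$, there are at least $s(t+1-2c)\geq0.99q$ choices, by (\ref{act}).
\item If $l\equiv2,3\pmod4$, there are at least $c-c_l$ choices.
\item If $l\equiv3\pmod4$ and $l\leq h$, there are even $c$ choices. Indeed, the only line of $S(x_l,x)$ is the one just used, and $x_l$ is its point nearest to $y$.
\end{itemize}
Each endpoint is counted at most $c_1\cdots c_r$ times. Since $(i-l)/4$ decreases with $l$, we obtain
$$|K|^2\geq h^{-C}\,\frac{(0.99q)^i\,(c(c-1))^{h/2}\,j!\,4^{-j}}{(c_1\cdots c_i)^2}.$$
The same bound holds for the set $K'$ of endpoints of zigzags from $y$ of length $r$, and also for length $r-1$. By (\ref{add}), the distances between $K$ and $K'$ all equal $i$ in the first case, and $i+1$ in the second.

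By (\ref{sine}), $\psi_h$ has three consecutive zeros with $z\in[1.5,1.9]$. By the Chebyshev--Markov--Stieltjes inequalities \cite[Section 3.41]{sz}, the eigenvalues between the outer two have total weight at least $1/\sum_{l<h}\psi_l^2$, evaluated at the middle zero. This is at least $h^{-C}$ by (\ref{sine}). So some eigenvalue $\theta$ has $z\in[1.5,1.9]$ and $w_\theta\geq h^{-C}$.

As $c$ is active, (\ref{edge}) shows that this $\theta$ lies between the numbers $a(c)\pm2\sqrt{b(c)c}$, at distance at least $\sqrt q/10$ from both. Thus $\Phi(c)\geq q/100$ and $c_+-c\geq h^{-C}$. Lemma~\ref{amp} gives $\max(u_i^2,u_{i+1}^2)\geq h^{-C}/k_i$. By Lemma~\ref{cross}, one of the two choices of $K'$ has
$$|K||K'|\leq h^Ck_i\leq h^Cq^i/(c_1\cdots c_i).$$
As $c_1\cdots c_i\leq c^{j+1}$ and $i\leq2h$, we conclude that
$$0.99^{2h}\,(c(c-1))^{h/2}\,c^{-j}\,j!\,4^{-j}\leq h^C .$$
If $j\leq h/4$, the left side is at least $\gamma\,0.99^{2h}2^{h/4}$. If $j>h/4$, it is at least $j!\,C^{-h}$. Both are too large.
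\end{proof}

\begin{lem}\label{count}
The function $M$ has $O(\sqrt h)$ zeros and poles in $[0,1.4]$.
\end{lem}

\begin{proof}
Let $z\in[0,1.4]$ and $i>h$. Put $\vartheta_i=\arccos\frac{\theta-a_i}{2\sqrt{b_ic_i}}$ if $c_i<c_+$, and $\vartheta_i=\pi$ otherwise. By (\ref{edge}), $\vartheta_i$ is continuous and non-increasing in $\theta$. We claim that the number of eigenvalues of $J_1$ that are at least $\theta$ is
\begin{equation}\label{sturm}
\frac1\pi\sum_{i>h}\vartheta_i+O(\log h).
\end{equation}
By interlacing, we may treat the blocks $c_i\geq c_+$ and $c_i<c_+$ separately.

By (\ref{edge}) there is a $\varrho>0$ with $Q_{c_+}(1,-\varrho)=0$. The function $Q_c(1,-\varrho)$ is affine in $c$ and positive at $c=1$. Hence $a_i-\theta\geq b_i\varrho+c_i/\varrho$ whenever $c_i\geq c_+$. By Gershgorin's theorem, after a diagonal change of basis, all eigenvalues of the first block are at least $\theta$.

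For the second block, let $(f_i)$ solve (\ref{rec}) with $f_h=0$ and $f_{h+1}=1$. By Sturm's theorem we must count its sign changes. Let $\zeta(c)$ be the root of $Q_c(1,\zeta)$ in the upper half-plane. For $\zeta=\zeta(c_i)$ we have $\arg\zeta=\vartheta_i$ and
$$f_{i+1}-\bar\zeta f_i=\zeta\,(f_i-\bar\zeta f_{i-1}).$$
The imaginary part of $f_i-\bar\zeta f_{i-1}$ has the sign of $f_{i-1}$. So the number of sign changes is the total increase of its argument divided by $\pi$, up to $O(1)$.

Besides the rotations $\vartheta_i$, the argument changes when $\zeta$ moves from $\zeta(c_i)$ to $\zeta(c_{i+1})$. That change is at most $\pi$, and at most the hyperbolic length $\int|d\zeta|/\operatorname{Im}\zeta$. Now $Q_c$ is proportional to $(c_+-c)Q_{c_-}+(c-c_-)Q_{c_+}$, and $Q_{c_\pm}$ are squares of real linear forms. So $\zeta(c)$ runs along a hyperbolic geodesic with arclength parameter $\frac12\log\frac{c-c_-}{c_+-c}$. The part with $2\leq c\leq c_+-1$ has length $O(\log k)$, and at most one integer lies in $(c_+-1,c_+)$. This proves (\ref{sturm}).

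It remains to bound the change of $\sum\vartheta_i$ for $0\leq z\leq1.4$. Only active $c_i$ contribute, and $d\vartheta_i/d\theta=-\Phi(c_i)^{-1/2}$ when $c_i<c_+$. There are at most $h+2$ indices $i>h$. So (\ref{roots}) and Lemma~\ref{plateau} give
$$\sum_{2\leq c_i\leq c_+-1}\Phi(c_i)^{-1/2}\leq\frac C{\sqrt q}\sum_{2\leq c_i\leq c_+-1}\Big(\frac1{\sqrt{c_i-1}}+\frac1{\sqrt{c_+-c_i}}\Big)\leq C\sqrt{h/q}.$$
The integral of this over $\theta$ is $O(\sqrt h)$. When $c_+-1<c_i<c_+$, we have $\sin^2\vartheta_i\leq(s+1)^2/(4b_i)\leq C/c_i$ by (\ref{act}). Such $\theta$ account for a change of at most $C/\sqrt{c_i}$ in the monotone function $\vartheta_i$. By Lemma~\ref{plateau} these changes also sum to $O(\sqrt h)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{short}]
We identify an eigenvalue $\theta$ with its coordinate $z$. Its {\em degree} is the degree of $\theta$ over $\mathbb Q$.

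Cut $[0.6,0.9]$ into $\lceil C\sqrt h\rceil$ equal intervals. By Lemma~\ref{count} we can arrange that at least half of them contain no zero or pole of $M$. Let $z_0$ be the center of such an interval. By Lemma~\ref{local}$(ii)$ there is an $r_0=\gamma/\sqrt h$ such that $\nu$ is analytic for $|z-z_0|\leq r_0$, with $|\nu|\leq Ch$ and $|\tau|\leq C\sqrt h$. We call $[z_0-r_0/4,z_0+r_0/4]$ a {\em window}. By (\ref{der}) and Lemma~\ref{phase}, each window contains at least $\gamma\sqrt h$ eigenvalues.

Let $r\geq h^{-1/2}$ be small. Each pole of $M$ is within $4r$ of $O(r\sqrt h)$ centers. So there is an absolute constant $C_2$ such that at least nine tenths of the windows satisfy
\begin{equation}\label{sparse}
n(z_0,r)\leq C_2r\sqrt h .
\end{equation}

\medskip\noindent{\em Step 1: Many eigenvalues have bounded degree.}
Put $r_1=C_3/\sqrt h$ with $C_3$ a large constant. Let $\mathcal E$ be the set of eigenvalues in windows that satisfy (\ref{sparse}) for $r=r_1$. We show that any weight $w$ is taken by a bounded number of members of $\mathcal E$.

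Let one such member lie in the window with center $z_0$. By Lemma~\ref{phase}, every such member $z$ has $W(z)(h+O(\sqrt h))=1/w$. By (\ref{mono}), they all lie within $r_1$ of $z_0$ if $C_3$ is large. Take $\Theta$ from Lemma~\ref{local}$(i)$ with radius $r_1$. These members are zeros of
$$f(z)=\Theta(z)\,\frac{W(z)(h+\tau(z))-1/w}{W(z_0)\sqrt h}.$$
This function is analytic for $|z-z_0|\leq2r_1$, and bounded there in terms of $C_3$. There is a $z_1\in[z_0+r_1/2,z_0+r_1]$ outside the exceptional set of that lemma. There $|\tau(z_1)|\leq C\sqrt h$ with $C$ independent of $C_3$, and $W(z_1)/W(z_0)\geq1+r_1/8$. So the fraction is at least $C_3/8-C\geq1$ at $z_1$, and $|f(z_1)|$ is bounded below. By Jensen's inequality, $f$ has at most $d_0$ zeros within $r_1$ of $z_0$, for an absolute constant $d_0$.

An eigenvalue of degree greater than $d_1$ has a weight that is taken by more than $d_1$ eigenvalues. There are at most $(D+1)/d_1$ such weights. So at most $d_0(2h+3)/d_1$ members of $\mathcal E$ have degree greater than $d_1$. Fix a large constant $d_1$, and call an eigenvalue {\em good} if its degree is at most $d_1$. Then in at least half of the windows, at least half of the eigenvalues are good. Step 2 applies to each of these windows.

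\medskip\noindent{\em Step 2: An auxiliary polynomial.}
Cut the window into $\lceil h^{1/4}\rceil$ equal pieces. One piece contains at least $\gamma h^{1/4}$ good eigenvalues. Let $L$ be a large integer, and choose $P=\lfloor L^2/2d_1\rfloor$ of them. Until $L$ is fixed, constants do not depend on it.

We seek a nonzero $F\in\mathbb Z[U,Y]$, of degree at most $L$ in each variable, such that $g(z)=F(\nu(z),\theta(z))$ vanishes at the chosen points. At each of them $\nu$ is an integer of size $O(h)$. Reducing modulo the minimal polynomials of the $\theta$, we get at most $L^2/2$ linear equations with integer coefficients of size at most $h^{CL}$. Siegel's lemma gives a solution with coefficients of size at most $h^{CL}$.

We have $|g|\leq h^{CL}$ for $|z-z_0|\leq r_0$. At a good eigenvalue in the window, the value of $g$ is an algebraic integer of degree at most $d_1$ whose conjugates have size at most $h^{CL}$. Taking the norm, we see that
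\begin{equation}\label{liou}
g(z)=0\quad\text{or}\quad|g(z)|\geq h^{-CL}.
\end{equation}
By the Schwarz lemma, $|g|\leq h^{CL}(Ch^{-1/4})^P$ on the chosen piece. Fix $L$ so large that this forces $g=0$ at all good eigenvalues in the piece. From now on $L$ counts as an absolute constant.

If $g$ has $e$ zeros in the window, then dividing by Blaschke factors gives $|g|\leq h^C(2/3)^e$ for $|z-z_0|\leq r_0/2$. With $e\geq\gamma h^{1/4}$ and (\ref{liou}), this shows that $g$ vanishes at all good eigenvalues in the window. Replace $F$ by an irreducible factor that accounts for at least $\gamma\sqrt h$ of these zeros. This factor involves $U$, and its coefficients have size at most $h^C$. The same estimate now gives
\begin{equation}\label{tiny}
|g(z)|\leq\exp(-\gamma\sqrt h)\qquad(|z-z_0|\leq r_0/2).
\end{equation}

\medskip\noindent{\em Step 3: Continuation beyond the window.}
Take $\alpha$ from Lemma~\ref{trans} and put $\rho=h^{-1/(4\alpha)}$. Choose a window as in Step 2 that also satisfies (\ref{sparse}) for $r=\rho$. The function $\nu$ may have branch points within $\rho$ of $z_0$, but its derivative is meromorphic. So we eliminate $\nu$.

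Let $e$ now be the degree of $F$ in $U$, and let $U_1(Y),\ldots,U_e(Y)$ be its roots. The resultant of $F$ and $VF_U+F_Y$, both regarded as polynomials of degree $e$ in $U$, is
$$G(V,Y)=G_0(Y)\prod_{l=1}^e\big(V-U_l'(Y)\big).$$
Here $G_0$ is an integer polynomial of bounded degree, and it is nonzero because $F$ is irreducible. Moreover, $G$ is a combination of $F$ and $VF_U+F_Y$ whose cofactors have bounded degree and coefficients of size at most $h^C$. At $U=\nu$, $V=d\nu/d\theta$ and $Y=\theta$, these two polynomials take the values $g$ and $dg/d\theta$. So (\ref{tiny}) and Cauchy's estimate give
$$|G(d\nu/d\theta,\theta)|\leq\exp(-\gamma\sqrt h)\qquad(|z-z_0|\leq r_0/4).$$

Take $\Theta$ from Lemma~\ref{local}$(i)$ with radius $\rho$. By (\ref{der}) and (\ref{sparse}), the function $\Theta^eG(d\nu/d\theta,\theta)$ is analytic for $|z-z_0|\leq2\rho$, with modulus at most $\exp(C\rho\sqrt h)$. As $\rho=o(1/\log h)$, Hadamard's three circles theorem bounds it by $\exp(-\gamma\sqrt h/\log h)$ for $|z-z_0|\leq\rho$.

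By Lemma~\ref{local}$(i)$ and P\'olya's lemma, there is a subset of $[z_0-\rho,z_0+\rho]$ of measure at least $\rho$ on which
$$|\Theta|\geq\exp(-C\rho\sqrt h),\qquad|\tau|\leq C\sqrt h,\qquad|G_0(\theta)|\geq h^{-C}.$$
At each point of this subset, some $U_l'(\theta)$ is within $q^{-1/2}$ of $d\nu/d\theta$. By (\ref{der}),
\begin{equation}\label{close}
\Big|\frac d{dz}U_l(\theta(z))+\frac h{\pi\sqrt{4-z^2}}\Big|\leq C\sqrt h .
\end{equation}

Consider the pairs $(z,U_l(\theta(z)))$ with $z\in[z_0-\rho,z_0+\rho]$ and $G_0(\theta)\neq0$ that satisfy (\ref{close}). They form a semialgebraic set defined by boundedly many polynomials of bounded degree. Such a set has boundedly many connected components \cite{mil}. So (\ref{close}) holds for a single branch $U_l$ on a closed interval $I$ of length at least $\gamma\rho$. Integrating, we find a constant $\kappa\in\mathbb C$ with
$$U_l(\theta(z))=\frac h\pi\big(\phi(z)+\kappa+O(h^{-1/2})\big)\qquad(z\in I).$$
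Let $H(x,z)$ be the polynomial $F\big(\frac h\pi(x+\kappa),\,s-1+\sqrt q\,z\big)$, scaled so that its largest coefficient has modulus $1$. Then $|H(\phi(z),z)|\leq Ch^{-1/2}$ on $I$. But by Lemma~\ref{trans} the maximum on $I$ is at least $\gamma\rho^\alpha=\gamma h^{-1/4}$. This is impossible for large $h$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Suppose that $\Gamma$ contains no convex generalized $2N$-gon of order $(s,c_N-1)$. By Theorem~\ref{known}$(ii)$ we have $h\geq2$ and $D\leq2h+2$. Lemma~\ref{hig} gives $t\leq s^{16}$ and $\log v\leq Ch\log s$. So Theorem~\ref{long} yields
$$s\leq Ch^{11}(\log s)^2 .$$
If $h$ is large, this implies $s\leq h^{12}$, contrary to Theorem~\ref{short}. Hence $h$ is bounded. Then $s$, $t$ and $D$ are bounded as well, which leaves finitely many graphs. All other thick regular near $2D$-gons have $h\in\{1,2,3,5\}$ by Theorem~\ref{known}$(i)$.
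\end{proof}

\begin{thebibliography}{99}

\bibitem{bdkm}
S. Bang, A. Dubickas, J.H. Koolen and V. Moulton, There are only finitely many distance-regular graphs of fixed valency greater than two, Adv. Math. 269 (2015) 1--55.

\bibitem{bp}
E. Bombieri and J. Pila, The number of integral points on arcs and ovals, Duke Math. J. 59 (1989) 337--357.

\bibitem{bcn}
A.E. Brouwer, A.M. Cohen and A. Neumaier, Distance-Regular Graphs, Springer-Verlag, Berlin, 1989.

\bibitem{chen}
K. Chen, Diameter bounds and finiteness of graphs from local intersection data, arXiv:2610.36620.

\bibitem{dkt}
E.R. van Dam, J.H. Koolen and H. Tanaka, Distance-regular graphs, Electron. J. Combin. (2016) \#DS22.

\bibitem{del}
P. Delsarte, An algebraic approach to the association schemes of coding theory, Philips Res. Rep. Suppl. 10 (1973).

\bibitem{fh}
W. Feit and G. Higman, The nonexistence of certain generalized polygons, J. Algebra 1 (1964) 114--131.

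\bibitem{hir}
A. Hiraki, Strongly closed subgraphs in a regular thick near polygon, European J. Combin. 20 (1999) 789--796.

\bibitem{hk1}
A. Hiraki and J.H. Koolen, A Higman--Haemers inequality for thick regular near polygons, J. Algebraic Combin. 20 (2004) 213--218.

\bibitem{hk2}
A. Hiraki and J.H. Koolen, The regular near polygons of order $(s,2)$, J. Algebraic Combin. 20 (2004) 219--235.

\bibitem{kv}
V.A. Kaimanovich and A.M. Vershik, Random walks on discrete groups: boundary and entropy, Ann. Probab. 11 (1983) 457--490.

\bibitem{kp}
J.H. Koolen and J. Park, A relationship between the diameter and the intersection number $c_2$ for a distance-regular graph, arXiv:1109.2195.

\bibitem{mas}
D. Masser, Rational values of the Riemann zeta function, J. Number Theory 131 (2011) 2037--2046.

\bibitem{mil}
J. Milnor, On the Betti numbers of real varieties, Proc. Amer. Math. Soc. 15 (1964) 275--280.

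\bibitem{sy}
E. Shult and A. Yanushka, Near $n$-gons and line systems, Geom. Dedicata 9 (1980) 1--72.

\bibitem{sz}
G. Szeg\H{o}, Orthogonal Polynomials, 4th ed., Amer. Math. Soc., Providence, 1975.

\end{thebibliography}
\end{document}
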